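\documentclass[aps,reprint,prl,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathcal{I}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{An optimal temporal witness of non-classicality beyond quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The temporal witness of non-classicality infers that a mediator is
non-classical when it drives a single probe coherently under an exact
conservation law. Existing proofs rely on the quantum formalism or forbid
back-action on the mediator. We prove a quantitative witness that holds in
general probabilistic theories, allows arbitrary back-action, and requires
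conservation only of the mean, with a bound on the growth of the variance.
For finite-dimensional quantum probes it is optimal: we determine exactly, for
every probe channel, the least growth of variance with which a classical
mediator can produce it. The same minimum applies to all interactions with
positive partial transpose, so it is not lowered by coupling a classical
mediator to an arbitrarily coherent quantum source. A single probe can thus
certify that an interaction is entangling. We also determine which functions
of the local charges support the witness when conserved. The non-additive law
of the original proposal does not.
\end{abstract}

\maketitle

\section{Introduction}

Whether quantum theory applies to every physical system is an open
experimental question. It is hardest to answer for systems that we cannot
control directly, such as the gravitational field. A witness of
non-classicality deals with this by coupling the unknown system $M$ to quantum
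probes and looking for an effect that no classical $M$ could produce. The
best-known such effect is entanglement between two probes \cite{SOUG,MAVE},
and the argument for it does not need the quantum formalism \cite{MRVPRD}.

Di Pietra and Marletto proposed a temporal witness with one probe $Q$
\cite{DPM}. They showed that, if a unitary conserves $Z_Q+Z_M$ and $M$ is a
classical bit, then $Q$ cannot acquire coherence between eigenstates of $Z_Q$.
The witness was later recast as a temporal Bell inequality \cite{TBELL}. Both
papers leave open a version that does not use the quantum formalism.

Two further gaps matter for applications. First, consistent hybrid theories are
stochastic \cite{KTM,OPP}, and they may conserve a charge only on average
\cite{MV26}. A witness that assumes exact conservation does not constrain such
theories. The no-go theorem of \cite{FMV} does use average conservation, but it
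forbids $Q$ from controlling $M$. Second, a field has a source, which is
quantum matter and may have large coherence. The extension to open systems in
\cite{DPM} assumes that the environment is classical too. It does not say
whether a classical field could relay the source's coherence to the probe.

Here we settle these three questions. Theorem~\ref{th:general} is a witness
inequality that uses no Hilbert space. Theorem~\ref{th:optimal} shows that, for
a quantum probe, it gives a necessary \emph{and sufficient} condition for a
classical explanation to exist. Theorem~\ref{th:ppt} shows that the condition
is unchanged by a quantum source. We then treat non-additive conservation laws,
correcting a claim of \cite{DPM}, and solve some toy models exactly. The proofs
are in the appendix.

\section{Optimal temporal witness of non-classicality}

We work with general probabilistic theories \cite{BARRETT}. The states of a
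system form a convex set, and an observable is a measurement with real
outcomes. A state is \emph{sharp} for an observable if the variance vanishes.
Second moments are taken to be finite, and sums over continuous labels stand
for integrals.

The probe and the mediator carry observables $Z_Q$ and $Z_M$, their charges,
and $L=Z_Q+Z_M$. They undergo a joint evolution $T$, which may be irreversible.
We assume the following.

(i) \emph{Mixing.} Outcome probabilities, the evolution $T$ and the formation
of product states all respect probabilistic mixtures.

(ii) \emph{Composition.} Independent preparations give a product state
$\omega\otimes\tau$, in which local outcomes are independent. In any joint
state, measuring one system leaves the other in conditional states whose
average is its marginal state.

(iii) \emph{Mean conservation.} For every product input, $T$ preserves the
expectation value of $L$.

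The mediator starts in an unknown state $\tau$. A probe prepared in $\omega$
ends in $\Phi(\omega)$, the marginal of $T(\omega\otimes\tau)$. We define
\begin{equation}
\begin{split}
\delta(\omega)&=\Var_{T(\omega\otimes\tau)}(L)-\Var_{\omega\otimes\tau}(L),\\
D&=\sup_\omega\delta(\omega),
\end{split}
\end{equation}
and call $D$ the \emph{diffusion} of the total charge. By (iii), $\delta$ is
also the growth of $\langle L^2\rangle$, so it is affine in $\omega$.
\emph{Exact} conservation, which preserves the whole distribution of $L$,
gives $D=0$.

The \emph{intrinsic variance} of a system with charge $Z$ is
\begin{equation}
V(\omega)=\inf\Big\{\sum_i p_i\Var_{\omega_i}(Z):\
\omega=\sum_i p_i\omega_i\Big\}.
\end{equation}
It is the part of the variance that ignorance of the preparation cannot
explain. In quantum theory, $4V(\rho)$ equals the quantum Fisher information of
the family $e^{-i\phi Z}\rho e^{i\phi Z}$ \cite{TP,YU}.

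A system is \emph{classical} if its states are probability distributions over
configurations and its charge is a function of the configuration. Then $V=0$ in
every state. If instead $V(\tau)>0$, then $\tau$ is not a mixture of sharp
states. Every repeatable measurement of $Z_M$ must then change $\tau$, and so
disturb some other observable of $M$. In this operational sense $M$ has two
incompatible variables.

\subsection{Mean conservation of an additive quantity}

\begin{theorem}\label{th:general}
Under (i)--(iii), for any probe, any mediator and any state $\omega$,
\begin{equation}
V(\Phi(\omega))-V(\omega)\le V(\tau)+\delta(\omega).
\label{eq:witness}
\end{equation}
\end{theorem}

Hence $M$ is non-classical whenever the probe's intrinsic variance grows by
more than $D$, and the excess is a lower bound on $V(\tau)$.

The additive result of \cite{DPM} is a special case. Let $\omega$ be sharp, $M$
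classical and $D=0$. The proof then exhibits $\Phi(\omega)$ as a mixture of
states sharp for $Z_Q$. If $\Phi(\omega)$ were sharp for an observable $X_Q$,
these states would be sharp for $X_Q$ too. This is impossible when $X_Q$ and
$Z_Q$ have no sharp state in common.

We next show that \eqref{eq:witness} misses nothing when the probe is quantum.
Let $Q$ have Hilbert-space dimension $d<\infty$, with $M$ still arbitrary. We
add one assumption, which is automatic in quantum theory.

(iv) \emph{Spectators.} $Q$ can be combined with a finite-dimensional quantum
system $A$ into a larger quantum probe, where $A$ takes no part in the
interaction: measuring $A$ before or after it gives the same joint statistics.

The pair $QA$ then evolves by $\Phi\otimes\id$, so $\Phi$ is a quantum channel.
Take linearly independent Kraus operators $K_1,\dots,K_r$ for it. For a
Hermitian $r\times r$ matrix $h$, set $B_k=[Z_Q,K_k]+\sum_jh_{kj}K_j$, and
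define
\begin{equation}
C(\Phi)=\min_h\Big\{\Big\|\sum_kB_k^\dagger B_k\Big\|:\
\sum_kK_k^\dagger B_k=0\Big\}.
\label{eq:cost}
\end{equation}
The norm is the operator norm, and $C(\Phi)=\infty$ if the constraint cannot be
met. This semidefinite program is known from quantum metrology
\cite{FI,DKG,ZJ}. It does not depend on the Kraus operators chosen, since any
two choices are related by a unitary matrix.

\begin{theorem}\label{th:optimal}
Let $\Phi$ be any channel on $Q$.

(a) Every mediator that obeys (i)--(iv) and induces $\Phi$ satisfies
\begin{equation}
V(\tau)+D\ge C(\Phi).
\label{eq:budget}
\end{equation}

(b) If $C(\Phi)<\infty$, a classical mediator with at most $d^2+1$
configurations obeys (i)--(iv) and induces $\Phi$ with $D=C(\Phi)$. If
$C(\Phi)=0$, it conserves $L$ exactly.

(c) With $V$ computed for the charge $Z_Q+Z_A$,
\begin{equation}
C(\Phi)=\sup_{\psi,Z_A}\big[V((\Phi\otimes\id)\psi)-V(\psi)\big],
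\label{eq:dual}
\end{equation}
where $\psi$ ranges over pure states of $QA$ and $Z_A$ over Hermitian
operators. A spectator of dimension $d$ suffices.
\end{theorem}

So \emph{a channel has a classical explanation with diffusion at most $D$ if
and only if $C(\Phi)\le D$}. The spectator appears only in the proof. An
experiment needs just the two-time statistics of $Q$, which determine $\Phi$.

The two extreme cases are instructive. The value $C(\Phi)=0$ means that some
Kraus operators satisfy $[Z_Q,K_k]=-w_kK_k$ with real $w_k$. This holds exactly
when the Choi operator commutes with $Z_Q\otimes\I-\I\otimes Z_Q^T$, that is,
when $\Phi$ commutes with the rotations generated by $Z_Q$. Amplitude damping
is an example. A classical mediator can therefore change $\langle Z_Q\rangle$
under exact conservation, so the ban on back-action in \cite{FMV} is essential.

At the other extreme, $C(\Phi)$ is finite exactly when $\Phi^\dagger(Z_Q)-Z_Q$
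lies in the span of the $K_k^\dagger K_j$. This is true whenever $r=d^2$, and
such channels are dense. Thus mean conservation alone supports no
noise-tolerant witness. Some further constraint, here the bound on $D$, is
unavoidable.

\subsection{Mediators coupled to a quantum source}

Now let $M$ stand for a field together with its source. The source can make
$V(\tau)$ very large, and then \eqref{eq:budget} says nothing about the field.

Suppose that the field is a classical register and that $Q$ and the source
interact only through it. Then $T$ consists of local operations and classical
communication between $Q$ and $M$. Every such channel has positive partial
transpose (PPT) \cite{RAINS}: the map $T^\Gamma=\Gamma\circ T\circ\Gamma$ is
also a channel, where $\Gamma$ is transposition on $M$.

\begin{theorem}\label{th:ppt}
Let $M$ be a quantum system and $T$ a PPT channel obeying (iii). Then, for
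every initial state $\tau$ of $M$,
\begin{equation}
D\ge C(\Phi).
\end{equation}
\end{theorem}

The term $V(\tau)$ has disappeared. Coherence in the source does not lower the
diffusion at all, and the bound is attained by the model of
Theorem~\ref{th:optimal}(b). Only the total charge of probe, field and source
is constrained, and only between the start and the end of the interaction.
Observing $C(\Phi)>D$ on one probe therefore excludes classical communication
as the mechanism, as the two-probe witness does.

Under exact conservation the link with entanglement can be made explicit. Let
$T$ be a unitary $U$ commuting with $L$, let $Z_M$ be discrete, and let $Q$
start in an eigenstate $\ket{x_0}$. Before the interaction, copy the value $n$
of $Z_M$ coherently into a register. Afterwards, add $x_0-Z_M$ to the register.
By conservation it now holds the value of $Z_Q$. If $\ket{t}$ purifies $\tau$
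and $\Pi_x$ are the spectral projectors of $Z_Q$, the final state is
$\sum_x(\Pi_xU\ket{x_0}\ket{t})\otimes\ket{x}$. The probe and the register are
left in
\begin{equation}
\sum_{x,x'}\Pi_x\Phi(\ket{x_0}\bra{x_0})\Pi_{x'}\otimes\ket{x}\bra{x'}.
\end{equation}
This is the conversion of coherence into entanglement of \cite{STRELTSOV},
achieved here without any further operation on $Q$. An interaction that
performs the task $\ket{0}\to\ket{+}$ of \cite{DPM} thus yields a Bell pair.

\subsection{Mean conservation of a non-additive quantity}

In this subsection only, let $L=\ell(Z_Q,Z_M)$ for a real function $\ell$.

\begin{theorem}\label{th:nonadd}
Assume (i)--(iii), with $M$ classical and $\omega$ sharp for $Z_Q$.

(a) If $|\ell(x,z)-\ell(x',z)|\ge\kappa|x-x'|$ for some $\kappa\ge0$ and all
values $x,x'$ of $Z_Q$ and $z$ of $Z_M$, then
$\kappa^2V(\Phi(\omega))\le\delta(\omega)$.

(b) For a finite-dimensional quantum probe, exact conservation of $L$ forbids
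the creation of coherence between different values of $Z_Q$ if and only if
$x\mapsto\ell(x,z)$ is injective for every $z$.
\end{theorem}

The law $L=Z_Q+Z_M+Z_QZ_M$ of \cite{DPM}, with charges $\pm1$, fails this
condition, because $\ell(x,-1)=-1$ for both values of $x$. Indeed,
\begin{equation}
U=\frac{\I+Z_M}{2}+\frac{\I-Z_M}{2}\,\frac{X_Q+Z_Q}{\sqrt2}
\end{equation}
commutes with $L$ and involves no variable of $M$ except $Z_M$. When $Z_M=-1$
it exchanges $Z_Q$ and $X_Q$. This is a counterexample to Theorem~1 in the
appendix of \cite{DPM}. The proof there considers only rotations by $\pi/2$,
whereas this gate is a rotation by $\pi$.

\subsection{Toy models}

We return to the additive law and take a qubit with $Z_Q=\sigma_z/2$, so that
$D$ is measured in squared quanta of charge. Each lower bound below applies to
classical mediators and to PPT interactions. For other mediators it applies to
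$V(\tau)+D$.

\subsubsection{Toy model with two correlators}

Full tomography is not needed. Prepare an eigenstate of $\sigma_a$ at random,
let it interact with $M$, and measure $\sigma_z$. The correlator of the two
values is $e_a=\frac12\Tr[\sigma_z\Phi(\sigma_a)]$. Quantum channels can give
any point $(e_x,e_z)$ of the unit disc. The points attainable by classical
mediators with diffusion at most $D$ are exactly those with
\begin{equation}
e_x^2\le4D\,(1-e_x^2-e_z^2).
\label{eq:ellipse}
\end{equation}
This ellipse shrinks to the segment $e_x=0$ at $D=0$.

For example, take a resonant drive with Rabi frequency $\Omega$, described by
Bloch equations with relaxation time $T_1$. Then $|e_x|=\Omega t+O(t^2)$ and
$e_z=1-t/T_1+O(t^2)$. A classical driving field must therefore have
$D\ge\Omega^2T_1t/8+O(t^2)$, whatever the dephasing time.

\subsubsection{Toy model with a noisy gate}

Let $\Phi(\rho)=vU\rho U^\dagger+(1-v)\I/2$, where $0\le v<1$ and the unitary
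$U$ tilts the $z$ axis by an angle $\theta$. Then
\begin{equation}
C(\Phi)=\frac{2v^2\sin^2(\theta/2)}{(1-v)(1+2v)}.
\label{eq:gate}
\end{equation}
The gate of \cite{DPM} has $\theta=\pi/2$. The coherence that it creates from
an eigenstate certifies only $D\ge v^2/4$. By contrast, \eqref{eq:gate}
diverges as $v\to1$ and exceeds $330$ at $v=0.999$. It is also positive for
$0<v\le1/\sqrt2$, where the temporal Bell quantity of \cite{TBELL} is at most
$2\sqrt2\,v\le2$ and shows no violation.

\subsubsection{Toy model with \textit{N} probes}

The cost is additive:
\begin{equation}
C(\Phi_1\otimes\dots\otimes\Phi_N)=\sum_nC(\Phi_n).
\label{eq:additive}
\end{equation}
A classical mediator that applies the same channel independently to $N$ probes
must therefore have $D\ge NC(\Phi)$, even if it acts on them collectively.

\section{Discussion}

We have derived the temporal witness without the quantum formalism and found
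exactly which probe channels it can certify at each level of diffusion. We have
also shown that a quantum source gives a classical mediator no advantage.

Several earlier results are close to these. For a quantum mediator under exact
conservation, the need for asymmetry in $M$ is standard \cite{MS}, and
quantitative Wigner--Araki--Yanase theorems bound the amount
\cite{OZAWA,TSS,TTK}. Mohammady, Miyadera and Loveridge obtained bounds on
measurements under average conservation \cite{MML}. In metrology, Zhou and
Jiang \cite{ZJ} proved that four times the program \eqref{eq:cost} is the
asymptotic Fisher information per use of a channel, here the one with Kraus
operators $e^{-i\phi Z_Q}K_ke^{i\phi Z_Q}$. The same program bounds the gain of
Fisher information in one use \cite{KGAD}. Equation~\eqref{eq:dual} is a
variant of these results for phases generated by a charge, and the case of
\eqref{eq:budget} with a quantum mediator and exact conservation also follows
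from them. What we add is that this number is exactly the least diffusion of a
classical mediator, that it constrains mediators outside quantum theory, and
that it remains the minimum over all PPT interactions.

That classical mediation must be noisy is known for Gaussian models \cite{KTM}
and hybrid master equations \cite{OSSW}. Angeli \emph{et al.} showed that
classical Newtonian gravity cannot conserve total momentum \cite{ANGELI}.
Theorems~\ref{th:optimal} and \ref{th:ppt} give the optimal amount of
non-conservation for every finite-dimensional probe channel, without a force
law or a Markov assumption. Pl\'avala inferred gravitational entanglement from
one delocalised mass, using either an exchange symmetry or a scaling law in the
masses \cite{PLAVALA}. Theorem~\ref{th:ppt} draws a conclusion of this kind
from a conservation law.

The results have limits. The bound on $D$ must come from the theory under test
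or from a separate measurement, as the value $D=0$ does in \cite{DPM}. The
probe must be prepared independently of $M$ and must interact with nothing
else. Assumption (i) excludes nonlinear mean-field dynamics, and our framework,
unlike that of \cite{MRVPRD}, uses probabilities. Finally, optimality is proved
only for finite-dimensional probes, although Theorem~\ref{th:general} has no
such restriction.

\section{APPENDIX}

\subsection{The argument in a general theory}

\emph{Proof of Theorem~\ref{th:general}.} Choose decompositions
$\omega=\sum_ip_i\omega_i$ and $\tau=\sum_jq_j\tau_j$, and put
$s_{ij}=T(\omega_i\otimes\tau_j)$. Measuring $Z_M$ on $s_{ij}$ gives $z$ with
probability $p_{z|ij}$ and leaves $Q$ in a state $\omega_{ijz}$. By (i) and
(ii),
\begin{equation}
\Phi(\omega)=\sum_{ijz}p_iq_jp_{z|ij}\,\omega_{ijz}.
\label{eq:ensemble}
\end{equation}
Given $z$, the variable $L$ differs from $Z_Q$ by a constant. The law of total
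variance therefore gives
\begin{equation}
\sum_zp_{z|ij}\Var_{\omega_{ijz}}(Z_Q)\le\Var_{s_{ij}}(L).
\label{eq:total}
\end{equation}
By (iii),
\begin{equation}
\Var_{s_{ij}}(L)=\Var_{\omega_i\otimes\tau_j}(L)
+\langle L^2\rangle_{s_{ij}}-\langle L^2\rangle_{\omega_i\otimes\tau_j}.
\label{eq:growth}
\end{equation}
The first term on the right is $\Var_{\omega_i}(Z_Q)+\Var_{\tau_j}(Z_M)$, by
independence. With weights $p_iq_j$, the other two average to
$\delta(\omega)$. Hence
\begin{align*}
V(\Phi(\omega))\le{}&\sum_ip_i\Var_{\omega_i}(Z_Q)\\
&+\sum_jq_j\Var_{\tau_j}(Z_M)+\delta(\omega).
\end{align*}
Taking the infimum over both decompositions gives \eqref{eq:witness}.
\hfill$\square$

\emph{Proof of Theorem~\ref{th:nonadd}.} Leave $\omega$ undecomposed and let
the $\tau_j$ be configurations. Then $L$ is sharp in $\omega\otimes\tau_j$, and
the steps \eqref{eq:total} and \eqref{eq:growth} give
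\begin{equation}
\sum_{jz}q_jp_{z|j}\Var_{\omega_{jz}}\big(\ell(Z_Q,z)\big)\le\delta(\omega).
\label{eq:nonadd}
\end{equation}
A variance is half the mean squared difference of two independent samples. So
$\Var(\ell(Z_Q,z))\ge\kappa^2\Var(Z_Q)$, which proves (a).

If $\delta=0$ and each $\ell(\cdot,z)$ is injective, \eqref{eq:nonadd} shows
that almost all $\omega_{jz}$ are sharp for $Z_Q$. Then $\Phi(\omega)$ commutes
with $Z_Q$. Conversely, suppose $\ell(x,z)=\ell(x',z)$ with $x\ne x'$. When
$Z_M=z$, apply a Hadamard gate on the span of two eigenvectors $\ket{x}$ and
$\ket{x'}$, and otherwise do nothing. This conserves $L$ exactly and creates
coherence from $\ket{x}$. \hfill$\square$

\subsection{The optimality argument}

We prove Theorem~\ref{th:optimal}. Let $W=\sum_kK_k\otimes\ket{k}$ be the
isometry from $Q$ to $Q\otimes\mathbb{C}^r$ that dilates $\Phi$. With $h$
acting on $\mathbb{C}^r$, put
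\begin{gather*}
B_h=(Z_Q+h)W-WZ_Q,\\
\alpha_h=B_h^\dagger B_h,\qquad
\beta_h=W^\dagger B_h=W^\dagger(Z_Q+h)W-Z_Q.
\end{gather*}
Then $\beta_h$ is Hermitian and $C(\Phi)=\min\{\|\alpha_h\|:\beta_h=0\}$. The
map $h\mapsto hW$ is injective, so $\|\alpha_h\|\to\infty$ as $\|h\|\to\infty$.
The minimum is therefore attained whenever the constraint can be met.

Write $S$ for the supremum in \eqref{eq:dual}.

\emph{Step 1: every mediator has $S\le V(\tau)+D$.} Prepare $QA$ in $\psi$,
with marginal $\rho$ on $Q$. By (iv), we may compute the statistics of $L+Z_A$
by measuring $Z_A$ first. Outcome $a$ has probability $p_a$ and leaves $Q$ in
$\rho_a$. Given $a$, the mean of $L+a$ is conserved and its second moment grows
by $\delta(\rho_a)$. So (iii) holds for the probe $QA$, and the variance grows
by $\sum_ap_a\delta(\rho_a)=\delta(\rho)\le D$. Now apply
Theorem~\ref{th:general} to $QA$.

\emph{Step 2: the classical model.} Take an optimal $h$ and change the Kraus
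operators unitarily so that $h=\mathrm{diag}(w_1,\dots,w_r)$. Give $M$ the
configurations $0,1,\dots,r$, with charges $0,w_1,\dots,w_r$; note that
$r\le d^2$. In configuration $0$, the probe undergoes the measurement with
Kraus operators $K_k$, and $M$ moves to the outcome $k$. In the other
configurations nothing happens. Start $M$ in configuration $0$.

The induced channel is $\Phi$, and mean conservation is the equation
$\beta_h=0$. Expanding $\alpha_h$ with this equation gives
\begin{equation*}
\alpha_h=\sum_kK_k^\dagger(Z_Q+w_k)^2K_k-Z_Q^2 .
\end{equation*}
Thus $\delta(\rho)=\Tr\rho\alpha_h$ and $D=C(\Phi)$. If $C(\Phi)=0$, then
$(Z_Q+w_k)K_k=K_kZ_Q$, so the distribution of $L$ is preserved. This proves
(b). Applying Step 1 to this model gives $S\le C(\Phi)$.

\emph{Step 3: a formula for $V$.} We use the following known identity
\cite{FI,YU}. If $\Psi$ purifies a state $\rho'$ of a system with charge $J$,
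then
\begin{equation}
V(\rho')=\min_h\|(J+h)\Psi\|^2,
\label{eq:purif}
\end{equation}
with $h$ Hermitian on the purifying system.

To see this, measure $h$. This produces an ensemble $\{p_k,\rho_k\}$ for
$\rho'$ with outcomes $w_k$, and
$\|(J+h)\Psi\|^2=\sum_kp_k\langle(J+w_k)^2\rangle_{\rho_k}\ge V(\rho')$.
Conversely, every ensemble for $\rho'$ is produced by some measurement
$\{E_k\}$ on the purifying system \cite{HJW}. Put
$w_k=-\langle J\rangle_{\rho_k}$ and $h=\sum_kw_kE_k$. Then
$\sum_kw_k^2E_k-h^2=\sum_k(w_k-h)E_k(w_k-h)\ge0$. Hence
$\|(J+h)\Psi\|^2\le\sum_kp_k\Var_{\rho_k}(J)$, which proves \eqref{eq:purif}.

\emph{Step 4: the spectator's charge acts as a Lagrange multiplier.} Fix a
density matrix $\rho>0$ and a traceless Hermitian operator $Y$ on $Q$. Put
$\ket{\psi}=\sum_i\sqrt\rho\,\ket{i}\otimes\ket{i}$ and define $Z_A$ by
\begin{equation*}
Z_Q\rho+\rho Z_Q+2\sqrt\rho\,Z_A^T\sqrt\rho=Y.
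\end{equation*}
With $J=Z_Q+Z_A$, this says $\Tr_A\{J,\ket{\psi}\bra{\psi}\}=Y$. Taking the
trace gives $\langle J\rangle_\psi=0$, so $V(\psi)=\|J\psi\|^2$.

The vector $W\psi$ purifies $(\Phi\otimes\id)\psi$, and
$(J+h)W\psi=B_h\psi+WJ\psi$. Its squared norm is
$\Tr\rho\alpha_h+\Tr Y\beta_h+V(\psi)$. By \eqref{eq:purif},
\begin{equation}
S\ge\min_h\big[\Tr\rho\alpha_h+\Tr Y\beta_h\big].
\label{eq:lagrange}
\end{equation}

\emph{Step 5: $S\ge C(\Phi)$.} This step is a minimax argument of the kind used
in \cite{ZJ}. If $\beta_h=c\,\I$, then $\beta_{h-c}=0$ and
$\alpha_{h-c}=\alpha_h-c^2\I$. So in minimising either $\|\alpha_h\|$ or
$\Tr\rho\alpha_h$, it is enough to require that the traceless part of $\beta_h$
vanish.

Suppose that no $h$ achieves this. The traceless parts of the $\beta_h$ form an
affine space, whose element $Y_0$ of least Hilbert--Schmidt norm is non-zero.
Then $\Tr Y_0\beta_h=\Tr Y_0^2>0$ for every $h$. Taking $Y=cY_0$ with
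$c\to\infty$ in \eqref{eq:lagrange} gives $S=\infty$.

Otherwise, let $f(\rho)=\min\{\Tr\rho\alpha_h:\beta_h=0\}$. This is the minimum
of a non-negative convex quadratic function under the affine constraint that
the traceless part of $\beta_h$ vanish. It therefore has a Lagrange multiplier:
a traceless Hermitian $Y$ for which the right-hand side of \eqref{eq:lagrange}
equals $f(\rho)$. So $S\ge f(\rho)$ for all $\rho>0$. Since $\alpha_h\ge0$, we
have $f((1-\epsilon)\rho+\epsilon\I/d)\ge(1-\epsilon)f(\rho)$, and the bound
extends to all density matrices.

The function $\Tr\rho\alpha_h$ is continuous, linear in $\rho$ on a compact
convex set, and convex in $h$ on an affine space. The minimax theorem
\cite{SION} then gives
\begin{equation*}
S\ge\sup_\rho f(\rho)=\min_{\beta_h=0}\max_\rho\Tr\rho\alpha_h=C(\Phi).
\end{equation*}
Together with Steps 1 and 2, this proves (a) and (c). \hfill$\square$

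\subsection{The argument with a quantum source}

We prove Theorem~\ref{th:ppt}. The idea is that partial transposition reverses
the sign of the mediator's contribution and leaves everything else unchanged,
much as in Simon's separability criterion \cite{SIMON}.

Take a pure state $\psi$ of $QA$ and $J=Z_Q+Z_A$, shifted so that
$\langle J\rangle_\psi=0$. Put $\rho'=(\Phi\otimes\id)\psi$. By \eqref{eq:dual},
it suffices to show that $V(\rho')\le V(\psi)+D$.

Let $U$ be an isometry dilating $T$, let $t$ purify $\tau$, and put
\begin{equation*}
\xi=\psi\otimes t,\qquad\chi=(LU-UL)\xi .
\end{equation*}
Polarising (iii) in each factor gives $U^\dagger LU=L$. If $Z_M$ is unbounded,
this holds on the domain of $L$, and finiteness of second moments ensures that
$\chi$ is defined. It follows that
\begin{equation*}
U^\dagger\chi=0,\qquad\|\chi\|^2=\|LU\xi\|^2-\|L\xi\|^2\le D.
\end{equation*}

For a Hermitian operator $O$ on $QA$, define $P=(\Phi^\dagger\otimes\id)(O)$ on
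$QA$ and $G=\bra{\psi}U^\dagger OU\ket{\psi}$ on $M$. Set
\begin{align*}
x&=\im\Tr(\rho'OJ)-\im\langle PJ\rangle_\psi,\\
y&=\im\Tr(\tau GZ_M),\\
n&=\Tr(\rho'O^2)-\langle P^2\rangle_\psi .
\end{align*}
Since $\bra{t}U^\dagger OU\ket{t}=P$, we have $n=\|(OU-UP)\xi\|^2$.

The operator $Z_A$ commutes with $U$, so we may replace $L$ by $J+Z_M$ in
$\chi$. Also, $\langle U\xi|OZ_M|U\xi\rangle$ is real, because $O$ and $Z_M$
commute. Therefore $\im\langle OU\xi|\chi\rangle=x-y$. As $U^\dagger\chi=0$, we
may subtract $UP\xi$ from the left vector. The Cauchy--Schwarz inequality then
gives
\begin{equation}
|x-y|\le\sqrt{nD}.
\label{eq:minus}
\end{equation}

The PPT property does not depend on the basis of transposition, so choose one
with $Z_M^T=Z_M$. Replace $(T,\tau)$ by $(T^\Gamma,\tau^T)$. The final state is
replaced by its partial transpose, which has the same marginal on $QA$ and the
same statistics of $L$. So (iii) still holds, and $\Phi$, $D$, $x$ and $n$ are
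unchanged. However, $G$ becomes $G^T$, and
\begin{equation*}
\Tr(\tau^TG^TZ_M)=\overline{\Tr(\tau GZ_M)}.
\end{equation*}
Thus $y$ changes sign. Because $T^\Gamma$ is a channel, \eqref{eq:minus}
applies to it and gives $|x+y|\le\sqrt{nD}$. Hence $|x|\le\sqrt{nD}$.

Two more uses of the Cauchy--Schwarz inequality give
\begin{align*}
|\im\Tr(\rho'OJ)|&\le\sqrt{\langle P^2\rangle_\psi V(\psi)}+\sqrt{nD}\\
&\le\sqrt{\Tr(\rho'O^2)\,\big(V(\psi)+D\big)}.
\end{align*}
Finally, let $O$ be the symmetric logarithmic derivative, defined by
$\rho'O+O\rho'=-2i[J,\rho']$. Then $\Tr(\rho'O^2)$ is the quantum Fisher
information, which equals $4V(\rho')$ \cite{TP,YU}. Multiplying the defining
equation by $O$ and taking the trace gives $\im\Tr(\rho'OJ)=2V(\rho')$. So
$V(\rho')\le V(\psi)+D$. \hfill$\square$

\subsection{The arguments for the toy models}

\emph{Necessity of \eqref{eq:ellipse}.} We use a commutator estimate of the
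kind found in \cite{OZAWA,MML}. Take an optimal $B_h$. Put
$P=W^\dagger\sigma_zW=e_0\I+\vec e\cdot\vec\sigma$ and $F=\sigma_zW-WP$, so
that $F^\dagger F=\I-P^2$. Since $W^\dagger B_h=0$ and $\sigma_z$ commutes with
$Z_Q+h$,
\begin{equation*}
F^\dagger B_h-B_h^\dagger F=[Z_Q,P]=i(e_x\sigma_y-e_y\sigma_x).
\end{equation*}
In either eigenstate of $\sigma_y$, this gives
$e_x^2\le4C(\Phi)\langle\I-P^2\rangle$. Averaging over the two eigenstates
gives $e_x^2\le4C(\Phi)(1-e_0^2-|\vec e\,|^2)$. As $C(\Phi)\le D$, this implies
\eqref{eq:ellipse}.

\emph{Sufficiency of \eqref{eq:ellipse}.} We use Busch's joint measurement
\cite{BUSCH}. Put $\lambda=1$ if $e_x=0$. Otherwise define $\lambda>0$ by
$\lambda^2=(1-e_x^2-e_z^2)/(1-e_z^2)$. For $a,b=\pm1$, let
\begin{equation*}
E_{ab}=\tfrac14\big[(1+ab\lambda e_z)\I+ae_x\sigma_x
+(ae_z+b\lambda)\sigma_z\big].
\end{equation*}
These operators are positive, because
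$e_x^2+(ae_z+b\lambda)^2=(1+ab\lambda e_z)^2$. They sum to $\I$ and satisfy
$\sum aE_{ab}=e_x\sigma_x+e_z\sigma_z$ and $\sum bE_{ab}=\lambda\sigma_z$.

Let $M$ start with charge $0$ and perform this measurement. On outcome $(a,b)$,
it prepares $\sigma_z=a$ and moves to an idle configuration of charge
$b/(2\lambda)-a/2$. The correlators are $e_x$ and $e_z$. The final total charge
is $b/(2\lambda)$, whose mean is the initial $\langle Z_Q\rangle$. The variance
grows by $(\lambda^{-2}-1)/4$, which is at most $D$ by \eqref{eq:ellipse}.

\emph{Proof of \eqref{eq:gate}.} The problem reduces to the depolarising
program of \cite{DKG}, which we solve for completeness. Let $W_0$ dilate the
depolarising channel, so that $W=W_0U$. That channel commutes with rotations,
so some $h_0$ satisfies $(Z_Q+h_0)W_0=W_0Z_Q$. With $h=h_0+g$,
\begin{equation*}
B_h=\big[W_0(Z_Q-UZ_QU^\dagger)+gW_0\big]U.
\end{equation*}
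Choose Pauli axes $1,2,3$ such that $Z_Q-UZ_QU^\dagger=s\sigma_3$, where
$s=\sin(\theta/2)$. Take the Kraus operators of $W_0$ to be
$\sqrt{p_k}\,\sigma_k$, with $\sigma_0=\I$, $p_0=(1+3v)/4$ and
$p_1=p_2=p_3=p=(1-v)/4$.

The constraint becomes $W_0^\dagger gW_0=-s\sigma_3$, and then
$U\alpha_hU^\dagger=W_0^\dagger g^2W_0-s^2\I$. Put
$a=\operatorname{Re}g_{03}$ and $b=\im g_{21}$. The $\sigma_3$ component of the
constraint is $2\sqrt{p_0p}\,a+2pb=-s$. The norm is at least half the trace, so
\begin{align*}
\|\alpha_h\|+s^2&\ge\sum_{jk}p_k|g_{jk}|^2\ge(p_0+p)a^2+2pb^2\\
&\ge s^2\Big[\frac{4p_0p}{p_0+p}+2p\Big]^{-1}
=\frac{s^2(1+v)}{(1-v)(1+2v)},
\end{align*}
where the last inequality is Cauchy--Schwarz. For equality, take the optimal
$a,b$ and let the only non-zero entries of $g$ be $g_{03}=g_{30}=a$ and
$g_{21}=-g_{12}=ib$. The full constraint then holds, and $g^2$ is diagonal, so
$\alpha_h$ is a multiple of $\I$. Subtracting $s^2$ gives \eqref{eq:gate}.

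\emph{Proof of \eqref{eq:additive}.} Product states and sums of spectator
charges in \eqref{eq:dual} give the lower bound, because the quantum Fisher
information is additive. For the upper bound, take $h=\sum_nh_n$ with each
$h_n$ optimal. Since each $\beta_{h_n}=0$, we have $\beta_h=0$, and the cross
terms in $\alpha_h$ vanish. Thus $\alpha_h=\sum_n\alpha_{h_n}$, whose norm is
$\sum_nC(\Phi_n)$.

\end{document}
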